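\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newcommand\BC{{\mathbb C}}
\newcommand\BR{{\mathbb R}}
\newcommand\BQ{{\mathbb Q}}
\newcommand\BZ{{\mathbb Z}}
\newcommand\cM{{\mathcal M}}
\newcommand\cA{{\mathcal A}}
\newcommand\cE{{\mathcal E}}
\newcommand\bfz{{\mathbf z}}
\newcommand\Si{\Sigma}
\newcommand\al{\alpha}
\newcommand\eps{\varepsilon}
\newcommand\inv{^{-1}}

\begin{document}
\title[Regular systems of weights and mixed hypersurfaces]
{Regular systems of weights and polar weighted homogeneous hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Polar weighted homogeneous, regular system of weights, Milnor fiber}
\subjclass[2020]{14J17, 32S25, 32S55}

\begin{abstract}
We determine the weights for which a strongly polar weighted homogeneous polynomial can have an isolated singularity. For all of these weights the polynomial can be chosen so that its Milnor fiber is a bouquet of spheres of the middle dimension. In particular, every regular system of weights in the sense of K.~Saito is realized by such a singularity, which is false for holomorphic polynomials. For a regular system we also determine the possible zeta functions. The Milnor--Orlik formula holds modulo squares, and it is always attained.
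\end{abstract}
\maketitle

\section{Introduction}
A mixed polynomial is a finite sum $f(\bfz,\bar\bfz)=\sum c_{\nu,\mu}\bfz^\nu\bar\bfz^\mu$, regarded as a real polynomial map $\BC^n\to\BC$. Let $n\ge2$ and fix a \emph{system of weights} $(P;d)$, that is, integers $P=(p_1,\dots,p_n)$ and $d$ with
\[
0<p_i<d,\qquad \gcd(p_1,\dots,p_n)=1.
\]
Put $N=\operatorname{lcm}(p_1,\dots,p_n)$. For $r\ge0$, let $\cM(d,r)$ be the space of mixed polynomials whose monomials satisfy
\[
\sum_i p_i\nu_i=d+r,\qquad \sum_i p_i\mu_i=r.
\]
Its elements are called \emph{strongly polar weighted homogeneous}, of polar degree $d$ and radial degree $d+2r$ \cite{OkaFace}. They are the polar weighted homogeneous polynomials of \cite{RSV,Molina,OkaPolar} whose radial and polar weights coincide. For the action $\tau\circ\bfz=(\tau^{p_1}z_1,\dots,\tau^{p_n}z_n)$ of $\BC^*$, they satisfy
\begin{equation}\label{action}
f(\tau\circ\bfz)=\tau^{d}|\tau|^{2r}f(\bfz).
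\end{equation}
The hypersurface $F=f\inv(1)$ is the Milnor fiber.

The case $r=0$ is the holomorphic one, and it is governed by three classical theorems. Kouchnirenko \cite{Kou} decides when an isolated singularity exists. Milnor \cite{Milnor} shows that $F$ is then a bouquet of $(n-1)$-spheres. Milnor and Orlik \cite{MO} compute the zeta function of the monodromy from the weights. Existence implies that
\begin{equation}\label{poincare}
\prod_{i=1}^n\frac{1-t^{d-p_i}}{1-t^{p_i}}
\end{equation}
is a polynomial. Following K.~Saito, a system of weights with this property is called \emph{regular}. For $n\le3$ every regular system comes from a holomorphic isolated singularity \cite{Saito}. Ivlev's example $(1,24,33,58;265)$ shows that this fails for $n=4$ \cite{AGV}. See \cite{KS,HZ,HM} for the gap between the two conditions.

For mixed polynomials, Oka \cite{OkaPolar} obtained the connectivity of $F$ and the zeta function in the simplicial case, where there are at most $n$ monomials. He also decided the isolatedness of the singularity for two families. Other families are classified in \cite{RSV,CR}, and several are known to be equivalent to holomorphic singularities \cite{OkaBrieskorn,IKO}. In general the weights do not determine the topology \cite{OkaCurves,BO}, and the lack of a connectivity theorem is pointed out in \cite{OkaConj}.

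The aim of this paper is to prove counterparts of the three classical theorems, with no restriction on the number of variables or monomials. Theorem~\ref{existence} gives a necessary and sufficient condition for the existence of an isolated singularity with $r$ in a given residue class modulo $N$. For the class of $0$, the condition is exactly the regularity of $(P;d)$. The main result is Theorem~\ref{main}. It says that whenever the condition holds, there is an isolated singularity whose Milnor fiber is a bouquet of $(n-1)$-spheres and whose link is $(n-3)$-connected. Thus \emph{every regular system of weights carries a Milnor fibration of the classical kind}. Theorem~\ref{zeta} lists all zeta functions which occur for a regular system with $N\mid r$, and the Milnor--Orlik function is among them.

We obtain the bouquet property and the exact Milnor--Orlik invariants \emph{for one and the same polynomial} only under an additional hypothesis (Theorem~\ref{exact}). It holds for all regular systems with $n\le5$, in particular for Ivlev's.

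Several earlier ideas enter the proofs. Kreuzer and Skarke \cite{KS} observed that regularity is the holomorphic existence criterion with negative exponents allowed, and conjugate variables are matched with negative exponents in \cite{OkaPolar}. The passage from a symmetric smooth function on a sphere to a polynomial singularity is due to Looijenga \cite{Looijenga}. The surgery which we perform on each stratum is that of Kato and Matsumoto \cite{KM}; see also \cite{Quinn}.

\section{Strongly polar weighted homogeneous hypersurface}
In this section we fix the notation and introduce a class of smooth functions in which cut-off arguments are possible.

\subsection{Smoothness and the Milnor fibration}
Put
\[
\rho=\sum_i|z_i|^{2N/p_i}\in\cM(0,N),\qquad \Si=\rho\inv(1).
\]
The $\BR^+$-orbits identify $\Si$ with the unit sphere, $S^1$-equivariantly. A smooth function $f:\Si\to\BC$ is called \emph{equivariant} if $f(\tau\circ\bfz)=\tau^df(\bfz)$ for $\tau\in S^1$. It is \emph{transversal} along a subset if its real differential $Df$ is surjective at each zero of $f$ in that subset. If no subset is mentioned, we mean $\Si$. By (\ref{action}), a polynomial $f\in\cM(d,r)$ has no critical point outside the origin if and only if $f|_\Si$ is transversal. We then say that $f$ has an isolated singularity.

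For a transversal equivariant function $f$, put
\[
K=\{\bfz\in\Si\mid f(\bfz)=0\},\qquad \bar F=\{\bfz\in\Si\mid f(\bfz)\in\BR_{\ge0}\}.
\]
Then $\bar F$ is a compact oriented manifold with boundary $K$. Its interior $F$ is the fiber of the fibration $f/|f|:\Si\setminus K\to S^1$. For a polynomial, the $\BR^+$-orbits identify it with $f\inv(1)$. Write $\BZ_m\subset S^1$ for the subgroup of order $m$. The group $G=\BZ_d$ acts on $\bar F$, and $e^{2\pi i/d}$ acts as the monodromy $h$.

\subsection{Stratification by isotropy}
Let $\BC^{*I}$ be the set where $z_i\ne0$ exactly for $i\in I$. Its points have isotropy group $\BZ_{m_I}$, where $m_I=\gcd(p_i\mid i\in I)$. Let $V_m$ be the coordinate subspace fixed by $\BZ_m$, and put
\[
n_m=\dim V_m=\#\{i\mid p_i\equiv0 \bmod m\},\qquad \Si_m=\Si\cap V_m.
\]
Let $\Si_m^\circ\subset\Si_m$ be the set of points whose isotropy group is exactly $\BZ_m$. Put
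\[
J=\{j\mid j\text{ divides }d,\ \Si_j^\circ\ne\emptyset\},\qquad \Si'=\bigcup_{m\nmid d}\Si_m.
\]
Every equivariant function $f$ vanishes on $\Si'$. For $j\in J$, the differential of $f$ at a point of $\Si_j$ is $\BZ_j$-invariant. Hence $f$ is transversal along $\Si_j$ if and only if $0$ is a regular value of $f|_{\Si_j}$.

Define
\[
c_m(r)=\begin{cases}
\#\{i\mid p_i\equiv d \bmod m\}&\text{if }m\mid r,\\
\#\{i\mid p_i\equiv -d \bmod m\}&\text{if }m\mid d+r,\\
0&\text{otherwise}.
\end{cases}
\]
If $m$ divides both $r$ and $d+r$, the first two lines both give $n_m$.

\begin{Proposition}\label{differential}
Assume that $m$ does not divide both $d$ and $r$. Then every $f\in\cM(d,r)$ vanishes on $V_m$. Along $V_m$, its differential is
\[
\sum_{p_i\equiv d}a_i\,dz_i\quad\text{if }m\mid r,\qquad
\sum_{p_i\equiv -d}a_i\,d\bar z_i\quad\text{if }m\mid d+r,
\]
and zero otherwise. The $c_m(r)$ coefficients $a_i$ have polar degree $d-p_i$ in the first case and $d+p_i$ in the second.
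\end{Proposition}
\begin{proof}
The holomorphic and antiholomorphic degrees of a monomial in the variables of $V_m$ are divisible by $m$. So each monomial of $f$ has a factor $z_i$ or $\bar z_i$ with $m\nmid p_i$. It contributes to $Df$ along $V_m$ only if there is exactly one such factor. If the factor is $z_i$, then $r\equiv0$ and $p_i\equiv d+r$. If it is $\bar z_i$, then $d+r\equiv0$ and $p_i\equiv r$.
\end{proof}

From now on we fix an integer $r_0\ge0$ and consider the condition
\[
{\rm (A)}\qquad n_m\le c_m(r_0)\quad\text{for every }m\ge1.
\]
Only divisors $m$ of $N$ matter, so (A) depends only on $r_0$ modulo $N$. For $r_0=0$ it says that each cyclotomic polynomial occurs in the numerator of (\ref{poincare}) at least as often as in the denominator. Thus \emph{for $r_0=0$, condition {\rm (A)} is the regularity of $(P;d)$}.

\begin{Lemma}\label{half}
Assume {\rm (A)}. Let $\Si_m^\circ\ne\emptyset$ and $j=\gcd(m,d)$. Then $j\in J$ and $j\mid r_0$. If $m\nmid d$, then $2n_m\le n_j$.
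\end{Lemma}
\begin{proof}
If $m\nmid d$, the weights counted by $c_m(r_0)$ are divisible by $j$ and not by $m$. Hence $n_j\ge n_m+c_m(r_0)\ge 2n_m$.

Let $k$ be the greatest common divisor of the weights divisible by $j$. Then $V_k=V_j$, $\Si_k^\circ\neq\emptyset$ and $j\mid k\mid m$. If $k\ne j$, then $k\nmid d$, and the inequality just proved gives $2n_k\le n_j=n_k$, which is absurd. So $j\in J$. Finally $c_j(r_0)>0$ and $j\mid d$ imply $j\mid r_0$.
\end{proof}

\subsection{A class of smooth functions}
Let $\cM$ be the union of the restrictions to $\Si$ of the spaces $\cM(d,r)$ with $r\equiv r_0 \bmod N$. The union is increasing, since $\rho=1$ on $\Si$. Let $\cA$ be the algebra of functions $\varphi(u_1,\dots,u_s)$ on $\Si$, where $\varphi:\BR^s\to\BC$ is smooth and the $u_i$ are real valued elements of the spaces $\cM(0,kN)$. Let $\cE$ be the $\cA$-module generated by $\cM$. Its elements are equivariant. By the Leibniz rule, Proposition~\ref{differential} holds for them along $\Si_m$.

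\begin{Lemma}\label{class}
\begin{enumerate}
\item Let $f\in\cE$ be transversal. For every large $r\equiv r_0\bmod N$, there is a polynomial in $\cM(d,r)$ with an isolated singularity whose restriction to $\Si$ is joined to $f$ by a smooth path of transversal equivariant functions. In particular, the two pairs $(\bar F,K)$ are $G$-diffeomorphic.
\item For disjoint closed $S^1$-invariant sets $C,C'\subset\Si$, there is $\psi\in\cA$ with $0\le\psi\le1$ which is $0$ near $C$ and $1$ near $C'$.
\item Assume {\rm (A)} and let $j\in J$. A smooth equivariant function $u$ on $\Si_j$ with compact support in $\Si_j^\circ$ is the restriction of an element of $\cE$. This element can be chosen to vanish near every $\Si_m$ with $m\nmid j$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(1) Approximating the functions $\varphi$ by polynomials, we see that $\cM$ is $C^1$-dense in $\cE$. Transversality is a $C^1$-open condition.

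(2) Choose $k$ so that the holomorphic monomials of degree $kN$ embed the weighted projective space $\Si/S^1$ in a projective space. The real and imaginary parts of the products $\bfz^\nu\bar\bfz^\mu$ of two such monomials define a map $U:\Si/S^1\to\BR^s$. It is injective, and it is an immersion on each manifold $\Si_m^\circ/S^1$. Separate $U(C)$ and $U(C')$ by a smooth function on $\BR^s$.

(3) A point of $\Si_j^\circ$ lies in some $\BC^{*I}$ with $m_I=j$. Since $j$ divides $d$ and $r_0$, some monomial of $\cM$ involves only the variables of $I$, and it does not vanish at that point. By a partition of unity, $u$ is a finite sum of monomials of $\cM$ multiplied by compactly supported smooth functions on $\Si_j^\circ/S^1$. On $\Si_j$ each of these functions has the form $\varphi\circ U$. Finally $\Si_j^\circ$ does not meet $\Si_m$ for $m\nmid j$, so we can multiply by a cut-off function from (2).
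\end{proof}

\section{Existence of isolated singularities}
\subsection{The criterion}
Call $r\equiv r_0\bmod N$ \emph{large} if, for each $I\neq\emptyset$, all multiples of $m_I$ which are at least $r-d$ lie in the semigroup generated by $\{p_i\mid i\in I\}$. All but finitely many $r$ in the class are large.

\begin{Lemma}\label{sard}
Assume {\rm (A)} and let $r$ be large. Let $f,f'\in\cE$, and let $\psi\in\cA$ be non-negative. For almost every $w\in\cM(d,r)$ the following hold.
\begin{enumerate}
\item $f+\psi w$ is transversal along $\{\psi>0\}$.
\item The function $H_t=(1-t)f+tf'+t(1-t)w$ on $\Si\times(0,1)$ has $0$ as a regular value, and $H_t$ is transversal along $\Si'$ for every $t\in(0,1)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We treat each set $\Si\cap\BC^{*I}$ separately. Put $m=m_I$.

If $m\mid d$, then $m\mid r$ by Lemma~\ref{half}, and $\cM(d,r)$ contains a monomial in the variables of $I$. So the value of $f+\psi w$ at a point where $\psi>0$ depends submersively on $w$. Sard's theorem gives the assertion, and the same argument applies to $H$.

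Let $m\nmid d$. For each of the $c=c_m(r)$ indices $i$ in Proposition~\ref{differential}, the space $\cM(d,r)$ contains the product of $z_i$ (respectively $\bar z_i$) with a monomial in the variables of $I$. So the vector $(a_i)\in\BC^c$ depends submersively on $w$. For almost every $w$, its zero set is a manifold of dimension $2|I|-1-2c$ in case (1) and $2|I|-2c$ in case (2). Now $|I|\le n_m\le c$, and the zero set is a union of $S^1$-orbits. Therefore it is empty. A non-zero complex linear or antilinear form is surjective, so the lemma follows.
\end{proof}

\begin{Theorem}\label{existence}
The following conditions are equivalent.
\begin{enumerate}
\item Condition {\rm (A)} holds.
\item For some $r\equiv r_0\bmod N$, some $f\in\cM(d,r)$ has an isolated singularity.
\item For every large $r\equiv r_0\bmod N$, the polynomials with an isolated singularity form a dense open subset of $\cM(d,r)$.
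\end{enumerate}
\end{Theorem}
\begin{proof}
Lemma~\ref{sard} with $f=0$ and $\psi=1$ gives (1)$\Rightarrow$(3), and (3)$\Rightarrow$(2) is clear. Assume (2) and let $n_m>0$. We may assume that $m$ does not divide both $d$ and $r$. By Proposition~\ref{differential}, the coefficients $a_i$ form an $S^1$-map $\Si_m\to\BC^c\setminus\{0\}$, where $c=c_m(r)$ and the weights $d\mp p_i$ of $\BC^c$ are non-zero. Hence the Euler class $\prod(d\mp p_i)\,x^c$ vanishes in
\[
H^*_{S^1}(\Si_m;\BQ)=\BQ[x]/(x^{n_m}).
\]
This gives $c\ge n_m$.
\end{proof}

\subsubsection{Example}
The system $(1,3;5)$ is not regular, but it satisfies (A) for $r_0=1$. An isolated singularity is given by $\bar z_1(z_1^6+z_2^2)$. The system $(1,5;7)$ has $n_5=1$ and $c_5(r)=0$ for all $r$, so no $\cM(7,r)$ contains an isolated singularity.

\subsection{Modification on one stratum}
For $j\in J$, the quotient $M_j=\Si_j^\circ/S^1$ is a connected complex manifold of dimension $n_j-1$. A transversal $f\in\cE$ defines a transversal section of a complex line bundle over $M_j$. Its zero set $Z_j$ is a cooriented submanifold of real codimension two. By a \emph{modification} of $Z_j$ we mean the other end of a cooriented cobordism in $M_j\times[0,1]$ which starts at $Z_j$ and is a product outside a compact set.

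\begin{Lemma}\label{modify}
Assume {\rm (A)}. Every modification of $Z_j$ is the zero set in $M_j$ of a transversal $f'\in\cE$ which agrees with $f$ near each $\Si_m$ with $m\nmid j$.
\end{Lemma}
\begin{proof}
By the Pontryagin--Thom construction, the cobordism is the zero set of a transversal section of a line bundle on $M_j\times[0,1]$. The bundle and the section extend the given ones, and they are products outside a compact set. Trivialize the bundle along $[0,1]$. We obtain a function $u$ as in Lemma~\ref{class}(3) such that $f+u$ cuts out the modification transversally. Extend $u$ as in that lemma.

Now $f+u$ is transversal along $C=\Si_j\cup\bigcup_{m\nmid j}\Si_m$, hence along an invariant open neighborhood $\Omega$ of $C$. Take a non-negative $\psi\in\cA$ which is $0$ near $C$ and $1$ outside $\Omega$. Put $f'=f+u+\psi w$, with $w$ given by Lemma~\ref{sard}. At the zeros of $\psi$ we have $D\psi=0$, so $f'$ is transversal there too.
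\end{proof}

In particular, if we treat the elements of $J$ in decreasing order, no step disturbs $\Si'$ or the strata treated earlier.

\section{Connectivity of $F$}
We can now state the main result.

\begin{Theorem}\label{main}
Assume {\rm (A)}. For every sufficiently large $r\equiv r_0\bmod N$, there is $f\in\cM(d,r)$ with an isolated singularity such that $F$ is homotopy equivalent to a bouquet of $(n-1)$-spheres and the link $K$ is $(n-3)$-connected.
\end{Theorem}

Taking $r_0=0$ and using Theorem~\ref{existence}, we get a geometric characterization of regularity.

\begin{Corollary}\label{regular}
For a system of weights $(P;d)$, the following are equivalent.
\begin{enumerate}
\item $(P;d)$ is regular.
\item For some multiple $r$ of $N$, the space $\cM(d,r)$ contains a polynomial with an isolated singularity.
\item There is such a polynomial whose Milnor fiber is a bouquet of $(n-1)$-spheres and whose link is $(n-3)$-connected.
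\end{enumerate}
\end{Corollary}

For a cooriented submanifold $Z\subset M$ of codimension two, its \emph{exterior} $E$ is the complement of an open tubular neighborhood. The boundary $\partial E$ is a circle bundle over $Z$. Write $E_j$ for the exterior of $Z_j$ in $M_j$. The theorem is a consequence of the following two lemmas.

\begin{Lemma}\label{surgery}
Let $(M,Z)$ be the interior of a compact pair of manifolds with boundary, where $\dim M=2\ell\ge2$ and $Z$ is cooriented of codimension two. Then $Z$ has a modification for which $(E,\partial E)$ is $(\ell-1)$-connected.
\end{Lemma}

\begin{Lemma}\label{patch}
Assume {\rm (A)} and let $f\in\cE$ be transversal. Suppose that $(E_j,\partial E_j)$ is $(n_j-2)$-connected for each $j\in J$ with $n_j\ge2$. Then $F$ is a bouquet of $(n-1)$-spheres and $K$ is $(n-3)$-connected.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
Start with a transversal $f\in\cE$. For a polynomial, the pair $(M_j,Z_j)$ is smooth and semialgebraic, hence the interior of a compact pair. By Lemma~\ref{class}(1) and equivariant isotopy extension, the same is true for every transversal element of $\cE$. Apply Lemmas~\ref{surgery} and~\ref{modify} to the elements $j\in J$ with $n_j\ge2$, in decreasing order. Conclude by Lemmas~\ref{patch} and~\ref{class}(1).
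\end{proof}

\subsection{Surgery in a stratum}
Lemma~\ref{surgery} is the ambient surgery of \cite{KM}. We include the argument to show that no condition on the ends of $M$ is needed.

\begin{proof}[Proof of Lemma~\ref{surgery}]
Suppose that $(E,\partial E)$ is $(k-1)$-connected, where $0\le k\le\ell-1$. For $k=0$ this is no condition. The pair has the homotopy type of a finite relative complex with no cells of dimension less than $k$. Its $k$-cells give finitely many discs $\Delta:(D^k,S^{k-1})\to(E,\partial E)$ such that the map
\[
A=\partial E\cup\bigcup_\Delta D^k\longrightarrow E
\]
is $k$-connected.

Prolong the discs radially to $Z$. Since $2k<2\ell$ and $2(k-1)<2\ell-2$, we may assume that they are disjointly embedded in $M$ and meet $Z$ normally, exactly along their boundaries. Along $\partial\Delta$, turn the inward normal of $\Delta$ by a right angle in the oriented normal plane of $Z$. The resulting field extends to a non-zero normal field of $\Delta$, because $\pi_{k-1}(S^{2\ell-k-1})=0$. Its orthogonal complement in the normal bundle of $\Delta$ thickens $\Delta$ to a handle $D^k\times D^{2\ell-1-k}$ attached to $Z$. Surgery along these handles gives a modification $Z'$, with exterior $E'$. Let $T\subset M\times[0,1]$ be the trace and let $\tilde E$ be its exterior.

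The height function $s$ on $T$ has one critical point of index $k$ for each disc. Up to scaling, the local model of $T$ is
\[
\{v=0,\ s=1-|x|^2+|y|^2\},\qquad (x,y,v)\in\BR^k\times\BR^{2\ell-1-k}\times\BR,
\]
with $\Delta=\{|x|\le1,\ y=0,\ v=0,\ s=0\}$. Thus, up to homotopy, $\tilde E$ is obtained from $E$ by attaching $(k+1)$-cells. The circle bundle $\partial\tilde E$ over $T$ is obtained from $\partial E$ by attaching copies of $D^k\times S^1$, that is, one $k$-cell and one $(k+1)$-cell for each disc. The $k$-cell can be taken just below the core of the handle. Vertical projection is a homotopy in $\tilde E$ from this cell to $\Delta$, relative to $\partial E$.

It follows that the $k$-connected map $A\to E\to\tilde E$ factors, up to homotopy, through a $k$-connected map $A\to\partial\tilde E$. Hence $\partial\tilde E\to\tilde E$ is $k$-connected.

Seen from the other end, the critical points have index $2\ell-1-k\ge k+1$. So $\partial E'\to\partial\tilde E$ is $k$-connected and $E'\to\tilde E$ is $(k+1)$-connected. Therefore $\partial E'\to E'$ is $k$-connected, and we finish by induction on $k$.
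\end{proof}

\subsection{Patching the strata}
We first record how a bouquet is recognized.

\begin{Lemma}\label{bouquet}
Let $f$ be transversal and assume that $H^i(\bar F;\BZ)=0$ for $i\ge n$. Then $\tilde H_i(F)=0$ for $i\le n-2$ and $\tilde H_i(K)=0$ for $i\le n-3$. If moreover $n=2$, or $\pi_1(K)\to\pi_1(\bar F)$ is onto, then $F$ is a bouquet of $(n-1)$-spheres.
\end{Lemma}
\begin{proof}
The complement $\Si\setminus\bar F$ fibers over an interval with fiber $F$. So Alexander duality gives $\tilde H_i(F)\cong\tilde H^{2n-2-i}(\bar F)$. Also $H_i(\bar F,K)\cong H^{2n-2-i}(\bar F)$. This proves the first assertion. By the universal coefficient theorem, $H_{n-1}(F)$ is free and the higher homology vanishes.

For $n=2$ we are done. For $n\ge3$ it remains to show that $\pi_1(F)=1$. The boundary of a tubular neighborhood of the connected manifold $K$ is $K\times S^1$. By the surjectivity hypothesis, a meridian of $K$ commutes with $\pi_1(F)$, so it is central in $\pi_1(\Si\setminus K)$. It also generates this group normally. So the group is generated by the meridian, and the kernel $\pi_1(F)$ of its map to $\pi_1(S^1)$ is trivial.
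\end{proof}

\begin{proof}[Proof of Lemma~\ref{patch}]
For $j\in J$, let $X_j$ be the set of points of $\bar F$ whose isotropy group \emph{in $G$} is $\BZ_j$. It is an oriented manifold with boundary of dimension $2n_j-2$. By Lemma~\ref{half}, these sets stratify $\bar F$. We claim that
\begin{equation}\label{vanish}
H^i_c(X_j;\BZ)=0\qquad\text{for }i\ge n_j.
\end{equation}
This is clear for $n_j=1$. For $n_j\ge2$ it is equivalent, by duality, to $H_i(X_j,\partial X_j)=0$ for $i\le n_j-2$.

Write $X_j=Y_j\amalg B_j$, where $Y_j=\bar F\cap\Si_j^\circ$ and $B_j=X_j\cap\Si'$. The group $G/\BZ_j$ acts freely on $Y_j$. The quotient is the real oriented blow-up of $M_j$ along $Z_j$, which is diffeomorphic to $E_j$. Hence $(Y_j,\partial Y_j)$ is $(n_j-2)$-connected. The closed set $B_j$ lies in $\partial X_j$, so $Y_j\to X_j$ is a homotopy equivalence. Thus
\[
H_i(X_j,\partial Y_j)=0\qquad\text{for }i\le n_j-2.
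\]
The set $B_j$ is the union of the strata $\Si_m^\circ$ with $\gcd(m,d)=j$ and $m\nmid d$. By Lemma~\ref{half}, their dimensions are $2n_m-1\le n_j-1$. Therefore
\[
H_i(\partial X_j,\partial Y_j)\cong H_c^{2n_j-3-i}(B_j)=0\qquad\text{for }i\le n_j-3.
\]
The exact sequence of the triple $(X_j,\partial X_j,\partial Y_j)$ proves (\ref{vanish}). Adding the strata one at a time, we obtain $H^i(\bar F)=0$ for $i\ge n$. For $n=2$, Lemma~\ref{bouquet} finishes the proof.

Let $n\ge3$. Then $\bar F$ and $K$ are connected. The complement of $X_1$ in $\bar F$ has codimension at least two, so $Y_1$ is connected and $\pi_1(Y_1)\to\pi_1(\bar F)$ is onto. As $(Y_1,\partial Y_1)$ is $1$-connected, $\pi_1(K)\to\pi_1(\bar F)$ is onto. By Lemma~\ref{bouquet}, $F$ is a bouquet.

It remains to show that $\pi_1(K)=1$ for $n\ge4$. In this case $\pi_1(\partial Y_1)\cong\pi_1(Y_1)$. Since $\pi_1(\bar F)=1$, this group is normally generated by the meridians of the components of those $Y_j$ with $n_j=n-1$. Each such component has non-empty boundary, so its meridian is represented in $\partial Y_1$ by a loop which bounds a disc in $K$. Hence $\pi_1(\partial Y_1)\to\pi_1(K)$ is trivial. It is also onto. Indeed $\dim\Si'\le n-1\le\dim K-2$, so $K\setminus\partial Y_1$ has codimension at least two.
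\end{proof}

\section{Euler numbers and zeta functions}
In this section $(P;d)$ is regular and $r_0=0$. Let
\[
\zeta(t)=\prod_i\det\bigl(1-th_*\mid H_i(F;\BQ)\bigr)^{(-1)^{i+1}}
\]
be the zeta function of the monodromy. For $j\in J$ put $F_j=F\cap V_j$, $K_j=K\cap V_j$ and $e_j(f)=\chi(M_j\setminus Z_j)$. The stratum $F\cap\Si_j^\circ$ is a cyclic covering of $M_j\setminus Z_j$ of degree $d/j$. Additivity of the Euler number and the Lefschetz formula give
\begin{equation}\label{euler}
\chi(F_j)=\sum_{k\in J,\ j\mid k}\frac dk\,e_k(f),\qquad
\zeta(t)=\prod_{j\in J}(1-t^{d/j})^{-e_j(f)}.
\end{equation}
Define rational numbers $\eps_j$, $j\in J$, by the triangular system
\begin{equation}\label{MO}
\sum_{k\in J,\ j\mid k}\frac dk\,\eps_k=1-\prod_{i:\ j\mid p_i}\Bigl(1-\frac d{p_i}\Bigr).
\end{equation}
The Milnor--Orlik formula \cite{MO} says that $e_j(f)=\eps_j$ for a holomorphic isolated singularity.

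\subsection{The list of zeta functions}
\begin{Theorem}\label{zeta}
Let $(P;d)$ be regular. The numbers $\eps_j$ are integers. A family of integers $(e_j)_{j\in J}$ is equal to $(e_j(f))$ for some $f\in\cM(d,r)$ with an isolated singularity and $N\mid r$ if and only if
\begin{enumerate}
\item $e_j\equiv\eps_j\bmod2$ for every $j$,
\item $e_j=1$ when $n_j=1$, and
\item $e_j\le\eps_j$ when $n_j=2$.
\end{enumerate}
In particular, the Milnor--Orlik zeta function is attained.
\end{Theorem}

We prepare some notation. Extend $f\in\cE$ to $\BC^n\setminus\{0\}$ by $f(\tau\circ\bfz)=\tau^df(\bfz)$ for $\tau\in\BC^*$. A \emph{formal differential} over an invariant subset of $\Si$ is a continuous family of surjective $\BR$-linear maps $\al(\bfz):\BC^n\to\BC$ with
\[
\al(\tau\circ\bfz)(\tau\circ v)=\tau^d\al(\bfz)(v),\qquad\tau\in S^1.
\]
If $f$ is transversal, $Df$ is a formal differential over $\Si$. Over $\Si_j$, $j\in J$, the maps $\al(\bfz)$ factor through the projection to $V_j$. Using the Euclidean metric, we regard $\operatorname{Re}\al$ as a map $\Si_j\to V_j\setminus\{0\}$, and we denote its degree by $\deg_j\al$. Then
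\begin{equation}\label{degrees}
\deg_jDf=1-\chi(F_j),\qquad
\deg_j\al=\prod_{i:\ j\mid p_i}\Bigl(1-\frac d{p_i}\Bigr)\quad\text{if $\al$ is $\BC$-linear}.
\end{equation}
For the first equality we may assume, by Lemma~\ref{class}(1), that $f$ comes from a polynomial. We then apply Khimshiashvili's formula \cite{Kh}: in an even number of real variables, the degree of the gradient of a polynomial $u$ at an isolated critical point with critical value $0$ is $1-\chi(\{u\le0\}\cap S)$, where $S$ is a small sphere. Here $\{\operatorname{Re}f\le0\}\cap\Si_j$ is homotopy equivalent to $F_j$. For the second equality, write $\al=\sum\al_i\,dz_i$. Then $\operatorname{Re}\al=(\bar\al_i)$ is an $S^1$-map from a sphere with weights $p_i$ to a punctured space with weights $p_i-d$. Comparison of the equivariant Euler classes gives the degree $\prod(p_i-d)/p_i$.

\begin{proof}[Proof of Theorem~\ref{zeta}]
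\emph{Step 1. There is a transversal $f\in\cE$ with $e_j(f)=\eps_j$ for all $j$.}

Let $C$ be the union of the $\Si_j$ with $j\in J$ and $n_j\le2$. Let $z_i$ be a variable of such a $V_j$. By regularity, $p_i\mid d-p_k$ for some $k$, and then $z_k$ is also a variable of $V_j$. So there is a holomorphic monomial $z_i^az_k$ of degree $d$ on $V_j$. By Bertini's theorem, a generic $g\in\cM(d,0)$ is transversal along $C$. As in the proof of Lemma~\ref{modify}, there is a transversal $f\in\cE$ which equals $g$ near $C$.

Over $\Si'\cup C$ we have $Df=\partial f$, by Proposition~\ref{differential}. Take $r$ large and put $\al=\partial f+\sum\beta_i\,dz_i$, with $\beta_i\in\cM(d-p_i,r)$ small and generic. By regularity, at least $|I|$ of the spaces $\cM(d-p_i,r)$ contain a monomial in the variables of $I$. The dimension count of Lemma~\ref{sard} shows that $\al$ has no zero. So $\al$ is a $\BC$-linear formal differential over $\Si$, and it is homotopic to $Df$ over $\Si'\cup C$.

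We keep $\al$ fixed and extend this homotopy over the remaining $\Si_j$, in decreasing order of $j$, changing $f$ as we go. Let $n_j\ge3$, and suppose that the homotopy is given over all $\Si_k$ with $k\in J$, $k>j$. Then it is given over $\Si_j\setminus\Si_j^\circ$, and it extends to an invariant neighborhood of this set. By (\ref{euler}), (\ref{MO}) and (\ref{degrees}), we have $e_k(f)=\eps_k$ for $k>j$ and
\begin{equation}\label{difference}
\deg_jDf-\deg_j\al=\frac dj\,(\eps_j-e_j(f)).
\end{equation}

Formal differentials over $\Si_j^\circ$ are sections of a bundle over $M_j$ with connected structure group. Its fiber is homotopy equivalent to the Stiefel manifold of $2$-frames in $\BR^{2n_j}$, which is $(2n_j-3)$-connected and has $\pi_{2n_j-2}=\BZ$. So the only obstruction to the extension is an integer
\[
o\in H^{2n_j-2}_c(M_j;\BZ)=\BZ.
\]
To compute it, extend the homotopy generically to an equivariant family $\al_t$ of arbitrary linear maps $V_j\to\BC$. It misses the zero map. It meets the maps of rank one, which have codimension $2n_j-1$, transversally in finitely many $S^1$-orbits. The integer $o$ is the signed number of these orbits.

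The zeros of $\operatorname{Re}\al_t$ lie on these orbits. Along an orbit, parametrized by $e^{i\theta}$ with $0\le\theta<2\pi/j$, the image line of $\al_t$ turns by the angle $d\theta$. So $\operatorname{Re}\al_t$ vanishes at exactly $2d/j$ points of the orbit. At such a point $\al_t=i\lambda$ for a real form $\lambda\ne0$. The derivative of $\operatorname{Re}\al_t$ along the orbit is a non-zero multiple of $\lambda$, and its derivative modulo $\lambda$ is the normal derivative to the locus of rank one. So these zeros are non-degenerate. They have the same index, since $\BZ_{2d}$ permutes them transitively and preserves the orientations of the source and the target. Up to a universal sign, this index is the sign of the orbit. Hence the left side of (\ref{difference}) is $\pm(2d/j)\,o$, and
\[
e_j(f)-\eps_j=\pm2o.
\]

In a small ball of $M_j\setminus Z_j$, we can add to $Z_j$ the boundary of a $(2n_j-3)$-dimensional ball, or of such a ball with two orientable $1$-handles. These are modifications, and they change $e_j(f)$ by $-2$ and $+2$ respectively. By Lemma~\ref{modify} we can therefore arrange that $e_j(f)=\eps_j$, without changing $f$ near the set over which the homotopy is given. Then $o=0$ and the homotopy extends over $\Si_j$. At the end, (\ref{degrees}) gives $e_j(f)=\eps_j$ for every $j\in J$.

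\smallskip
\emph{Step 2. The conditions are necessary.}

Let $f$ be as in Step 1 and let $f'\in\cE$ be transversal. Condition (2) is clear, because $f'$ has no zero on the circle $\Si_j$. Take $H$ as in Lemma~\ref{sard}(2), and let $W_j$ be its zero set in $\Si_j\times[0,1]$. For $n_j\ge2$, the quotient $W_j/S^1$ is a compact oriented orbifold of odd dimension $2n_j-3$. By rational Poincar\'e duality, its boundary has Euler number $2\chi(W_j/S^1)$. So $\chi(K_j/S^1)$ has the same parity for $f$ and $f'$. Since
\[
\sum_{k\in J,\ j\mid k}e_k=\chi(\Si_j/S^1)-\chi(K_j/S^1),
\]
condition (1) follows by descending induction on $j$.

Let $n_j=2$. Every $H_t$ is transversal along $\Si'$, so the part of $W_j/S^1$ in $M_j\times[0,1]$ is compact. Hence $f$ and $f'$ have the same signed number of zeros in the curve $M_j$. The zeros of $f$ are all positive, as $f$ is holomorphic on $V_j$. So $f'$ has at least as many zeros as $f$, which is (3).

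\smallskip
\emph{Step 3. The conditions are sufficient.}

Start from the function of Step 1 and treat the $j\in J$ with $n_j\ge2$ in decreasing order. By Step 2, the current value of $e_j(f)$ always has the required parity. If $n_j\ge3$, the two modifications above bring it to $e_j$. If $n_j=2$, the earlier steps have not touched $\Si_j$, so $e_j(f)=\eps_j$. We lower it by adding pairs of points of opposite signs to $Z_j$. Finally apply Lemma~\ref{class}(1).
\end{proof}

\subsection{Exact realization}
By Theorem~\ref{zeta}, the zeta function of the bouquet in Corollary~\ref{regular} is the Milnor--Orlik function multiplied by a square. In the following situation the square can be removed.

\begin{Theorem}\label{exact}
Let $(P;d)$ be regular. Assume that some holomorphic $g\in\cM(d,0)$ has a critical locus of dimension at most one. Then the polynomial $f$ of Theorem~\ref{main} can be chosen so that $e_j(f)=\eps_j$ for all $j$. In particular, $F$ is a bouquet of exactly $\prod_i(d/p_i-1)$ spheres, and the characteristic polynomial of the monodromy is that of Milnor and Orlik.
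\end{Theorem}
\begin{proof}
The critical locus of $g$ meets $\Si$ in finitely many $S^1$-orbits $O_1,\dots,O_s$. Let $O_l\subset\BC^{*I}$ and put $\Omega_l=\{z_i\ne0,\ i\in I\}$. For $I'\supset I$, every multiple of $m_{I'}$ is an integral combination of the $p_i$, $i\in I'$, whose coefficients outside $I$ are non-negative. So the monomials used in the proof of Lemma~\ref{sard} for the strata $\BC^{*I'}\subset\Omega_l$ can be replaced by Laurent monomials of degree $d$ which are holomorphic on $\Omega_l$. That proof gives an arbitrarily small linear combination $w_l$ of finitely many such monomials for which $g+w_l$ has no critical point in $\Omega_l$.

Fix cut-off functions $\psi_l\in\cA$ with disjoint supports contained in $\Omega_l$, equal to $1$ on invariant open neighborhoods $U_l$ of $O_l$. Put
\[
f=g+\sum_l\psi_lw_l.
\]
For $u=\prod_{i\in I}|z_i|^{2kN/p_i}$ with $k$ large, we have $uw_l\in\cM$ and $\psi_l/u\in\cA$. Hence $f\in\cE$. On the cone over each $U_l$, the function $f$ is holomorphic and has no critical point. On the compact set $Q=\Si\setminus\bigcup U_l$, the function $g$ has no critical point, and $f$ is as $C^2$-close to $g$ as we wish. So we may assume that $|\bar\partial f|<|\partial f|$ everywhere. Then $f$ is transversal and $Df$ is homotopic to $\partial f$ through formal differentials. By (\ref{degrees}), $e_j(f)=\eps_j$ for all $j$.

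For the connectivity we use the argument of Andreotti and Frankel \cite{AF}. Define $\sigma$ on $\BC^n\setminus\{0\}$ by $\sigma(\tau\circ\bfz)=|\tau|^2$ for $\|\bfz\|=1$. The Levi form of $\log\sigma$ has the direction of the $\BC^*$-orbit in its kernel, and it is positive on the complex tangent spaces of the unit sphere. Hence $\sigma$ is strictly plurisubharmonic.

Consider the following property of a point $\bfz$: if $\bfz$ is critical for the restriction of $\sigma$ to the level set of $f$ through $\bfz$, then the Hessian there is positive definite on a real subspace of dimension $n-1$. This property is $\BC^*$-invariant. It holds at the regular points of any holomorphic function, and it is an open condition on the point and the $2$-jet of the function. It therefore holds on the $U_l$, and it holds on $Q$ if the $w_l$ are small.

The function $\sigma$ is proper on $f\inv(1)$. Its critical set there is compact, since $K$ contains no critical point of $\sigma|_{f\inv(0)}$. A small perturbation is a Morse function with indices at most $n-1$. So $H^i(\bar F)=0$ for $i\ge n$, and $(\bar F,K)$ is $(n-2)$-connected. We conclude by Lemmas~\ref{bouquet} and~\ref{class}(1).
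\end{proof}

\subsection{At most five variables}
\begin{Corollary}\label{five}
The conclusion of Theorem~\ref{exact} holds for every regular system with $n\le5$.
\end{Corollary}
\begin{proof}
We have to find $g$. The normalization $\gcd(p_i)=1$ plays no role here. Each $p_i$ divides some $d-p_k$. If $p_i>d/2$, this forces $p_i+p_k=d$. We can then remove both weights, which does not change (\ref{poincare}), and add $z_iz_k$ to a polynomial in the other variables. So assume that $p_i\le d/2$ for all $i$, and let $g$ be generic.

Write $S_I$ for the semigroup generated by $\{p_i\mid i\in I\}$. By Bertini's theorem, $g$ has no critical point in $\BC^{*I}$ if $d\in S_I$. Otherwise its critical locus in $\BC^{*I}$ has dimension at most $|I|-c$, where $c\ge1$ is the number of indices $l$ with $d-p_l\in S_I$. These indices lie outside $I$.

Suppose that $d\notin S_I$ and $|I|-c\ge2$. Since $|I|+c\le5$, we have $c=1$. Let $l_0$ be the corresponding index and put $b=d-p_{l_0}$. Then $k_i=b/p_i$ is an integer for each $i\in I$. For two distinct indices $i,i'\in I$, regularity gives $l\ne l_0$ such that $\gcd(p_i,p_{i'})$ divides $d-p_l$. As $d-p_l\notin S_I$, Sylvester's formula for the largest gap of a semigroup with two generators gives
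\[
d/2\le d-p_l\le\operatorname{lcm}(p_i,p_{i'})-p_i-p_{i'}.
\]
The least common multiple divides $b<d$, so it equals $b$. Therefore $k_i$ and $k_{i'}$ are coprime, and $p_l>p_i+p_{i'}$.

Number the variables so that $1,2,3\in I$ and $p_1$ is the largest weight in $I$. For both pairs $\{1,2\}$ and $\{1,3\}$ the index $l$ lies outside $I\cup\{l_0\}$, so it is the same index. Then $d-p_l$ is divisible by $b/(k_1k_2)$ and by $b/(k_1k_3)$, hence by $b/k_1=p_1$. This contradicts $d-p_l\notin S_I$.
\end{proof}

\subsection{Examples}
1. Let $P=(1,\dots,1)$, so that $J=\{1\}$. For $n=2$ we have $\eps_1=2-d$, and Theorem~\ref{zeta} says that the possible numbers of components of the link are $d,d+2,d+4,\dots$. This agrees with \cite{OkaCurves,BO}. For $n=3$, the zeta functions which occur are exactly the odd powers of $1-t^d$.

\smallskip\noindent
2. For Ivlev's system $(1,24,33,58;265)$ we may take
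\[
g=z_1^{265}+z_1z_2^{11}+z_1z_3^8+z_3z_4^4.
\]
Its critical locus is the curve $z_1=z_4=z_2^{11}+z_3^8=0$. A holomorphic isolated singularity would need a monomial $z_2^az_3^bz_4$ with $24a+33b=207$, and there is none. The Laurent monomial $z_2\inv z_3^7z_4$ takes its place near the curve. Here $J=\{1\}$ and $\eps_1=-251$. We obtain a mixed isolated singularity with a simply connected link, whose Milnor fiber is a bouquet of $66516$ spheres of dimension three. Its monodromy has the characteristic polynomial
\[
(t-1)(t^{265}-1)^{251}.
\]

\subsubsection{Remark}
We do not know whether the hypothesis on $g$ in Theorem~\ref{exact} can be dropped for $n\ge6$. A positive answer would show that the Milnor--Orlik expression for the characteristic polynomial is a polynomial for every regular system of weights.

\end{document}
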